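# Quantum 2-SAT on Qubit–Qutrit Pairs Is NP-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum 2-SAT asks whether some state is annihilated by a given collection of two-particle projectors. The problem is in P for qubits, and it is QMA₁-complete when every projector couples a qubit to a five-level particle. Rudolph, Gharibian and Nagaj asked whether QMA₁-hardness extends to the smallest case beyond qubits, $(2,3)$-QSAT, in which every projector couples a qubit to a qutrit. We show that $(2,3)$-QSAT is NP-complete, so the answer is no unless QMA₁ ⊆ NP. We prove that every satisfiable instance has a solution that is a tree tensor network of bond dimension two, even when qubit–qubit projectors are also allowed. The proof shows that, once pairs carrying three constraints are eliminated, the only obstruction to a product solution is one kind of frustrated triangle.

## 1 Introduction

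Frustration-free Hamiltonians appear throughout many-body physics and quantum complexity. Deciding whether a sum of local projectors has a zero-energy state is the quantum satisfiability problem (QSAT). On qubits it is in P for two-body projectors [5] and QMA₁-complete for three-body projectors [11]. Here QMA₁ is the one-sided-error version of QMA, recently shown to equal QMA for a suitable gate set [12].

For two-body projectors, the complexity depends on the local dimensions. In $(k,l)$-QSAT, every projector acts on one particle of dimension $k$ and one of dimension $l$. Eldar and Regev proved QMA₁-completeness for $(3,5)$ [9]. Rudolph, Gharibian and Nagaj lowered this to $(2,5)$ and $(3,4)$, and posed QMA₁-hardness of $(2,3)$-QSAT as their main open question [17]. That case was known to be NP-hard [16]. However, a qubit–qutrit instance can have entangled solutions and no product solution, so there was no evident classical certificate.

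In this paper, we show that such a certificate always exists. Call an instance *admissible* if all particles have dimension at most three and no constraint joins two qutrits. We prove that every satisfiable admissible instance has a tree tensor network solution with tensors of constant size (Theorem 5.1). It follows that $(2,3)$-QSAT is NP-complete, even with an exponentially small promise gap (Theorem 5.2). The method also covers $(2,4)$-QSAT with one rank-one projector per pair (Theorem 5.3).

We treat satisfiability as a linear relaxation of satisfiability by a product state, and ask which sets of constraints can make the relaxation loose. Section 3 shows that if each pair carries at most two constraints, only a particular triangle can do so. Section 4 studies pairs with three constraints. Section 5 eliminates these pairs, finds a product solution of what remains, and repairs it to a solution of the whole instance.

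## 2 Background

### 2.1 Constraints and Supports

Let $V$ be a set of $n$ particles with spaces $H_v$ of dimension $d_v$, and let $H_U=\bigotimes_{v\in U}H_v$. For $\psi\in H_V$ and a linear form $\omega\in H_U^*$, the vector $\omega\psi\in H_{V\setminus U}$ is a *contraction of $\psi$ on $U$*.

A *constraint* on $v,w$ is a form $f\in H_v^*\otimes H_w^*$, and $\psi$ *satisfies* it if $f\psi=0$. A projector of rank $k$ is equivalent to $k$ constraints. A *solution* is a nonzero vector satisfying all constraints. We write $f(z,\cdot)$ for the form obtained by inserting a vector $z$ at one of the two particles. A form or vector on two particles is a *product* if its tensor rank is at most one, and *entangled* otherwise.

The *support* of $\psi$ on $U$ is the smallest subspace $D\subseteq H_U$ with $\psi\in D\otimes H_{V\setminus U}$. Operators and contractions outside $U$ can only shrink this support, so they preserve constraints inside $U$.

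In the decision problem we are given a sum $\hat H$ of projectors, with entries computable to any precision in polynomial time. We are promised that its least eigenvalue is zero or at least a given $\gamma$, usually $1/\mathrm{poly}(n)$. Complexity classes are classes of promise problems.

### 2.2 Tree States and Irreducible Instances

A *tree state* is built from the empty system by steps of two kinds. A step either adjoins a particle of dimension one, or applies an isometry from one particle of dimension at most two to at most eight particles of dimension at most three.

Given a satisfiable admissible instance, repeatedly apply the first available reduction below.

1. If some solution has proper support on a particle, restrict the particle to that support.
2. Delete a particle of dimension one. Its constraints are zero, since otherwise reduction 1 would apply to a neighbor.
3. If some solution has support $D$ of dimension at most two on a set $U$ with $2\le|U|\le8$, replace $U$ by one particle with space $D$. A constraint $f$ joining $v\in U$ to a particle outside $U$ becomes the restrictions of $\eta\otimes f$, for $\eta\in H_{U\setminus v}^*$.

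Each reduction preserves admissibility and satisfiability and lowers $\sum_v d_v$. A solution of the reduced instance lifts by one tree step. Call a nonempty satisfiable admissible instance *irreducible* if no reduction applies, that is:

- **(I1)** Every particle is a qubit or a qutrit, and every solution has full support on it.
- **(I2)** Every solution has support of dimension at least three on every set of two to eight particles.

Our goal is to show that no irreducible instance exists.

## 3 Frustrated Triangles

In this section we view a set $E$ of constraints as a multigraph on $V$, in one of two settings.

- **(A)** The particles are qubits and qutrits, no edge joins two qutrits, and each pair has at most two edges.
- **(B)** The graph is simple and bipartite, with qubits on the left and particles of dimension 2, 3 or 4 on the right.

A *triangle* consists of a qutrit and two qubits, with two edges from the qutrit to each qubit and one edge between the qubits.

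**Example 1.** A triangle imposes at most $4\cdot2+3=11$ linear conditions on a space of dimension 12, so it has a solution. Five generic equations of these degrees have no common zero on the fourfold $\mathbb P^2\times\mathbb P^1\times\mathbb P^1$. Thus a generic triangle has no product solution.

### 3.1 Counting Obstructions

For $S\subseteq E$, call $v$ a *leaf* if $\deg_Sv=1$, and *big* if $\deg_Sv\ge d_v+1$. Call $S$ *relevant* if every particle it touches is a leaf or big. For such $S$, put
$$\kappa(S)=\sum_{v\text{ big}}(d_v-1),\qquad \varepsilon(S)=|S|-\kappa(S).$$
A relevant set is *critical* if $|S|\ge2$ and $\varepsilon(S)\le1$.

**Lemma 3.1.** *In (A), every critical set is a triangle. In (B), every critical set is a $K_{5,3}$ on five qubits and three particles of dimension four. In both cases $\varepsilon(S)=1$, and each particle touched has degree exactly $d_v+1$.*

*Proof.* (A) Charge each edge half to each end. A leaf then contributes $1/2$ to $\varepsilon(S)$. A big qubit contributes $\frac12\deg_Sv-1\ge\frac12$, and a big qutrit contributes $\frac12\deg_Sv-2\ge0$.

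If there is no big qutrit, $S$ touches only two particles. They have degree at most two, so they are leaves and $|S|=1$. If there is a big qutrit, it has at least two qubit neighbors. Then there are exactly two qubits, each of degree 1 or 3, and every other particle is a qutrit of degree 4 joined twice to both. This forces a triangle.

(B) Let there be $b$ big particles and $i$ leaves on the left, and $p$ big particles and $j$ leaves on the right. Put $s=\kappa(S)-b\le3p$. We have $|S|\le1+b+s$, $|S|\ge3b+i$ and $|S|\ge s+2p+j$. Hence
$$2p+j\le b+1,\qquad 2b+i\le s+1\le3p+1,$$
and so $p+2j\le3$. If $b=0$, then $p=0$ and $|S|\le1$. Otherwise $p+j\ge3$, as the graph is simple. This gives $j=0$ and $p=3$, and then $b=5$, $i=0$, $s=9$ and $|S|=15$. ∎

### 3.2 Product Solutions

**Proposition 3.2.** *In setting (A) or (B), let $\psi$ be a solution. Either there is a solution that is a product of single-particle vectors, or there are a critical set $S$, with particle set $U$, and a form $\omega\in H_U^*$ such that:*

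1. *$\omega\psi\ne0$.*
2. *Suppose a vector $\theta$ satisfies $S$ and a constraint $h$, not necessarily in $E$, that joins $v\in U$ to a particle $w\notin U$. Then $h(z,\cdot)\,\omega\theta=0$ for all $z\in H_v$.*

*Proof.* We use the Künneth formula and two standard facts [13, §§III.5, III.7]. First, $\mathcal O(k)$ on $\mathbb P^{d-1}$ has cohomology only in degree $0$ if $k\ge0$, only in degree $d-1$ if $k\le-d$, and none otherwise. Multiplication identifies $H^{d-1}(\mathcal O(k))$ with the dual of $H^0(\mathcal O(-k-d))$. Second, the Koszul complex of sections without a common zero is exact.

Let $X=\prod_v\mathbb P(H_v)$. Form the Koszul complex of $E$ on $X$, twisted by $\mathcal O(1,\dots,1)$. For each $S\subseteq E$ it has a summand
$$L_S=\mathcal O\big((1-\deg_Sv)_{v\in V}\big)$$
in degree $-|S|$, and $H^0(L_\emptyset)=H_V^*$. The bundle $L_S$ is acyclic unless $S$ is relevant. If $S$ is relevant, its cohomology lies in degree $\kappa(S)$, hence in total degree $-\varepsilon(S)$.

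A nonempty family $\mathcal A$ of subsets of $E$, closed under taking subsets, defines a subcomplex $K_{\mathcal A}$. We claim that the map $H_V^*\to\mathbb H^0(K_{\mathcal A})$ to hypercohomology is onto. We also claim that its kernel is spanned by the multiples of the constraints in $\mathcal A$, together with the multiples of one form $\omega_S$ on the particles of $S$ for each critical $S\in\mathcal A$.

We use induction on $|\mathcal A|$. Remove a maximal set $S\ne\emptyset$ from $\mathcal A$ to obtain $\mathcal A'$. Since $\varepsilon(S)\ge1$ whenever $S$ is relevant, there is an exact sequence
$$H^{|S|-1}(L_S)\xrightarrow{\ \delta\ }\mathbb H^0(K_{\mathcal A'})\to\mathbb H^0(K_{\mathcal A})\to0.$$
The first term vanishes unless $S$ is a single edge or is critical. For a single edge, $\delta$ is multiplication by that constraint. For critical $S$, naturality shows that $\delta$ factors through the connecting map for the family of proper subsets of $S$. By Künneth, that map is the corresponding map on the particles of $S$, tensored with the identity elsewhere. On the particles of $S$ its source is one-dimensional, by Lemma 3.1. Let $\omega_S$ represent the image of a generator, using the inductive hypothesis. This proves the claim.

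If there is no product solution, the full complex is exact. The multiples of the constraints and of the $\omega_S$ then span $H_V^*$, so some $\omega=\omega_S$ has $\omega\psi\ne0$.

For the second assertion, work on the particles $U\cup\{w\}$ with constraints $S\cup\{h\}$. Let $\mathcal A$ consist of the subsets that do not contain $S$. None of these is critical by Lemma 3.1, which applies because the dimension of $w$ plays no role at degree at most one. So $\mathbb H^0(K_{\mathcal A})$ is the space of forms modulo multiples of $S\cup\{h\}$.

The quotient of the full complex by $K_{\mathcal A}$ is the two-term complex $L_{S\cup h}\to L_S$. Therefore the composite
$$H^{\kappa(S)}(L_{S\cup h})\xrightarrow{\ h\ }H^{\kappa(S)}(L_S)\xrightarrow{\ \delta\ }\mathbb H^0(K_{\mathcal A})$$
is zero. Its first two spaces are $H_v$ and $H_w^*$. Up to scalars, its maps are $z\mapsto h(z,\cdot)$ and $\nu\mapsto\omega\otimes\nu$. Thus $\omega\otimes h(z,\cdot)$ is a sum of multiples of constraints that $\theta$ satisfies. ∎

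## 4 Pairs with Three Constraints

Throughout this section and Sections 5.1–5.2, fix an irreducible instance and a solution $\psi$. For each pair $v,w$ other than two qutrits, let $F(v,w)$ be the space of all constraints that $\psi$ satisfies. We take these spaces, collectively $F$, as the instance. This can only remove solutions, so the instance remains irreducible. The letter $c$ denotes a qutrit, and $q,r$ denote qubits.

A contraction $\theta$ of $\psi$ on $U$ is *free at* $v\in U$ if $g(z,\cdot)\theta=0$ for all $z\in H_v$ and all $g\in F(v,w)$ with $w\notin U$. For example, this holds if $\sigma\otimes\theta$ is a contraction of $\psi$ and $\sigma$ has full support on $v$.

**Lemma 4.1.** *If $1\le|U|\le8$, no nonzero contraction of $\psi$ on $U$ is free at every particle of $U$.*

*Proof.* Its tensor product with a nonzero vector in the support of $\psi$ on $U$ would be a solution, contradicting (I1) or (I2). ∎

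### 4.1 Normal Forms

By (I2), $\dim F(c,q)\le3$. Call $T=(c,q)$ *heavy* if equality holds. The support $A$ of $\psi$ on $T$ then has dimension three.

The two components $A\to H_c$ form a $3\times3$ matrix pencil. They have no common kernel, and by (I1) their images span $H_c$. By Kronecker's classification [10, Ch. XII], such a pencil either contains an invertible matrix or is the direct sum of the singular blocks of sizes $1\times2$ and $2\times1$. In suitable bases this gives two cases. In each we define *anchors* $(y,x,\zeta)\in H_c\times H_q\times H_c^*$.

**Singular pairs.** Here $H_c$ has a basis $e,e_0,e_1$ with
$$A=(e\otimes H_q)\oplus\mathbb C\,(e_0\otimes|0\rangle+e_1\otimes|1\rangle).$$
Write $\psi=\sum_{i=0,1}\big(e_i\otimes|i\rangle\otimes\theta_T+e\otimes|i\rangle\otimes\chi_i\big)$. The vector $\theta_T$ is nonzero by (I1). It is free at $q$, since each $|i\rangle\otimes\theta_T$ is a contraction of $\psi$. The only anchor is $(e,|0\rangle,e_0^*)$.

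**Regular pairs.** Here $A=\{z\otimes|0\rangle+Nz\otimes|1\rangle:z\in H_c\}$ for an operator $N$ on $H_c$. Thus $\psi=|0\rangle\otimes\psi_0+|1\rangle\otimes N\psi_0$. Every $f\in F(c,r)$ with $r\ne q$ has $f\psi_0=fN\psi_0=0$.

Some such $f$ has $fN^2\psi_0\ne0$. Otherwise, by Cayley–Hamilton, $p(N)\psi$ would satisfy $F$ for every polynomial $p$. We could choose $p(N)\psi$ to be an eigenvector of $N$, and its support on $q$ would violate (I1).

It follows that the minimal polynomial $P$ of $N$ has degree three. For each eigenvalue $\lambda$, put $P_\lambda(t)=P(t)/(t-\lambda)$. Then $P_\lambda(N)=y_\lambda\zeta_\lambda$ has rank one, where $y_\lambda$ and $\zeta_\lambda$ span the right and left eigenspaces. The anchors are $(y_\lambda,|0\rangle+\lambda|1\rangle,\zeta_\lambda)$.

For a regular pair we identify $H_c^*$ with $R=\mathbb C[t]/(P)$, with $t$ acting by $m\mapsto m\circ N$. Let $\tau(a)$ be the coefficient of $t^2$ in $a\in R$. The pairing $\tau(ab)$ is nondegenerate.

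**Common notation.** In both cases an anchor satisfies $y\otimes x\in A$ and $\zeta\psi=x\otimes\theta_T$, where $\theta_T\ne0$. The normal forms also give:

- **(P)** The qutrit factor of any nonzero product vector in $A$ is a multiple of the vector $y$ of some anchor. For $z\in H_q$, the space $A\cap(H_c\otimes z)$ has dimension at most one.

A *side constraint* of $T$ is an element $f\in F(c,r)$ with $r\ne q$. Put
$$\varphi_f=f(y,\cdot)\,\theta_T.$$
For a regular pair, $\varphi_f=fP_\lambda(N)\psi_0=fN^2\psi_0$. So it does not depend on the anchor, and
$$(af)\psi_0=\tau(a)\,\varphi_f\qquad(a\in R).\tag{1}$$
Call $f$ *active* if $\varphi_f\ne0$, and *strong* if it is active and entangled. Every heavy pair has an active side constraint, since otherwise $y\otimes x\otimes\theta_T$ would be a solution.

**Lemma 4.2.** *Let $f\in F(c,r)$ be a side constraint of $T$, and let $w\notin\{c,q,r\}$.*

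*(a) $\varphi_f$ is free at $q$.*

*(b) If $f'\in F(c,r')$ is a side constraint with $r'\ne r$, then $f'(z,\cdot)\varphi_f=f(z,\cdot)\varphi_{f'}$ for all $z\in H_c$.*

*(c) If $f=m\otimes\ell$ is active, then $\ell\psi=u\otimes\theta$ for an entangled $u\in A$ whose support on $c$ is $\ker m$.*

*(d) Suppose a vector satisfies $F(c,q)$, $f$, and a constraint $a\otimes\nu$ on $(q,w)$ with $a\ne0$ and $a(x)=0$. Then it satisfies $f(y,\cdot)\otimes\nu$.*

*Proof.* (a) For a singular pair, $\theta_T$ is already free at $q$. For a regular pair, both $fN\psi=|1\rangle\otimes\varphi_f$ and $fP_\lambda(N)\psi=x\otimes\varphi_f$ are contractions of $\psi$.

(b) For a singular pair, the case $z=e$ is immediate. We have $f(e_i,\cdot)\theta_T=-f(e,\cdot)\chi_i$, and likewise for $f'$. So for $z=e_i$ both sides equal $-f(e,\cdot)f'(e,\cdot)\chi_i$.

For a regular pair, choose $a\in R$ with $m(z)=\tau(am)$ for all $m$. Apply $aff'\in R\otimes H_r^*\otimes H_{r'}^*$ to $\psi_0$. Using (1) for $f$ gives the left side, and using it for $f'$ gives the right side.

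(c) The support of $\ell\psi$ on $T$ lies in $A\cap(\ker m\otimes H_q)$. Since $m(y)\ne0$ for every anchor, this space has no nonzero product vector by (P). Every plane in $\mathbb C^2\otimes\mathbb C^2$ has one, so the space is a line.

(d) After contraction with $\nu$, the support on $T$ lies in $A\cap(H_c\otimes x)=\mathbb C\,y\otimes x$. Now apply $f$. ∎

### 4.2 Neighbors of a Heavy Pair

**Lemma 4.3.** *If $f\in F(c,r)$ is active, then $F(c,r)=\mathbb Cf$ and $F(q,r)=0$. The vectors in $A\otimes H_r$ that satisfy $f$ form a space of dimension four.*

*Proof.* Let $Z\subseteq(A\otimes H_r)^*$ be the annihilator of the support of $\psi$ on $\{c,q,r\}$. By (I2), $\dim Z\le3$. We will see that the forms $\langle0|\otimes f$ and $\langle1|\otimes f$ are independent on $A\otimes H_r$, which gives the last assertion. We also show that if the first assertion fails, then for some anchor and some $\alpha\in H_r$:

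- **(∗)** $\theta_T=\alpha\otimes\theta$. Moreover, $F(q,r)$ and a complement of $\mathbb Cf$ in $F(c,r)$ vanish when $\alpha$ is inserted.

*Singular case.* The two forms are independent on $e\otimes H_q\otimes H_r$, because $f(e,\cdot)\ne0$. An element $f'\in F(c,r)$ with $f'(e,\cdot)$ independent of $f(e,\cdot)$ would give four independent forms in $Z$. So $M=\{f'\in F(c,r):f'(e,\cdot)=0\}$ is a complement of $\mathbb Cf$. Every $h$ in $M$ or $F(q,r)$ has $h(z,\cdot)\theta_T=0$ for all $z$. If some such $h$ is nonzero, (∗) follows.

*Regular case.* Identify $Z$ with $\{h\in R\otimes H_r^*:h\psi_0=0\}$, and put $M=\{h:Rh\subseteq Z\}$. We have $f,tf\in Z$ and $t^2f\notin Z$. Hence $(a+bt)f\notin M$ for scalars $(a,b)\ne(0,0)$. So $f$ and $tf$ are independent, and $\dim M\le1$.

If $f'\in F(c,r)\setminus\mathbb Cf$, there is a nontrivial relation $(a+bt)f+(a'+b't)f'=0$, and $(b,b')\ne(0,0)$. Multiplying by $t$ shows that $bf+b'f'\in M$. Hence $b'\ne0$ and $f'\in\mathbb Cf+M$. Also, $g\mapsto g(|0\rangle,\cdot)+t\,g(|1\rangle,\cdot)$ embeds $F(q,r)$ in $M$. So if the assertion fails, $M$ is a one-dimensional submodule, spanned by some $\zeta_\lambda\otimes\ell$. Then (∗) holds for the anchor of $\lambda$, with $\alpha$ spanning $\ker\ell$.

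Now assume (∗), and put $m=f(\cdot,\alpha)$. Then $\varphi_f=m(y)\theta$, so $m(y)\ne0$. Choose a nonzero $u\in A\cap(\ker m\otimes H_q)$, which exists by dimension. We claim that $u\otimes\alpha\otimes\theta$ is a solution.

It satisfies the constraints inside $\{c,q,r\}$ by construction. It satisfies those avoiding $T$ because $\theta_T$ does, and the remaining ones at $q$ by Lemma 4.2(a). For a side constraint $f'$ on $r'\ne r$ and $z\in\ker m$, Lemma 4.2(b) gives $f'(z,\cdot)\varphi_f=m(z)f'(y,\cdot)\theta=0$. This proves the claim, which contradicts (I1). ∎

**Corollary 4.4.** *For a heavy pair $(c,q)$, every inactive side constraint is a product, and so is every constraint between $q$ and a qubit. No other heavy pair contains $c$.*

*Proof.* Let $f\in F(c,r)$ be active. Lemma 4.3 settles the qubit $r$. On any other qubit $r'\ne q$, the forms that annihilate $\varphi_f$ are the multiples of a single form $a$, possibly zero. By Lemma 4.2(a,b), the constraints in question have $a$ as a factor.

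Finally, $F(c,r')$ either contains an active constraint and has dimension one, or lies in $H_c^*\otimes a$. In the latter case dimension three would give $a\ne0$ and $a\psi=0$, contradicting (I1). ∎

**Lemma 4.5.** *Let $f\in F(c,r)$ be a strong side constraint of $T$.*

*(a) No nonzero contraction of $\psi$ on a set containing $r$ and avoiding $T$ is free at $r$.*

*(b) No heavy pair contains $r$.*

*Proof.* The vectors $z\in H_c$ with $f(z,\cdot)=0$ form a line. This line contains no anchor vector $y$, since $f$ is active. By (P), no nonzero vector of $A$ has its support on $c$ inside this line. This proves (a).

Suppose $T'=(c',r)$ is heavy, with support $A'$. By (a), $T'$ is not singular. By (a) and Lemma 4.2(a), its active constraints lie in $F(c',q)$. Let $g$ be one of them, and let $N'$ be the operator of $T'$.

Let $\tilde D\subseteq A\otimes A'$ consist of the vectors satisfying $f$. It is invariant under $N'$. Choose $m\in H_{c'}^*$ that vanishes on no eigenvector of $N'$. As in Lemma 4.2(c), the kernel of $m$ on $A'$ is spanned by an entangled vector $u'$. By the first paragraph, no nonzero vector in $A\otimes u'$ satisfies $f$. So contraction with $m$ is injective on $\tilde D$, and Lemma 4.3 gives $\dim\tilde D\le4$.

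The support $D\subseteq\tilde D$ of $\psi$ on $T\cup T'$ has dimension at least three. Let $G:\tilde D\to H_c$ be contraction with $\langle0|_r\otimes g$. Both $G$ and $GN'$ vanish on $D$. Since $g$ is active, $G(N')^2$ does not. Thus $G\ne0$, and so $D=\ker G$. But then $N'D\subseteq D$, so $G(N')^2$ vanishes on $D$, a contradiction. ∎

**Lemma 4.6.** *Let $T=(c,q)$ and $T'=(c',q')$ be disjoint heavy pairs. Every element of $F(c',q)$ is a product. If $F(c,q')$ contains an active side constraint of $T$, then $F(c',q)=0$.*

*Proof.* The first assertion follows from Corollary 4.4 and Lemma 4.5(b). By symmetry, an active constraint in $F(c,q')$ is a product $m\otimes\ell$. By Lemma 4.2(c) and (P),
$$\psi=u\otimes\psi_1+p\otimes\psi_2,$$
where $u\in A$ is entangled and $p$, possibly zero, spans the kernel of $\ell$ on $A'$.

Suppose $a\otimes\nu\ne0$ is a constraint on $(q,c')$. Then $au\otimes\nu\psi_1+\nu p\otimes a\psi_2=0$, and $au\ne0$. If $\nu p=0$, we get $\nu\psi=0$, contradicting (I1). Otherwise $a\psi_2$, and hence $a\psi$, has support on $c$ inside $\mathbb C\,au$. But the support of $a\psi$ on $c$ is $a(A)$, which has dimension at least two by (P). ∎

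## 5 Theoretical Results

We now prove the following.

**Theorem 5.1.** *Every satisfiable admissible instance on $n$ particles has a solution that is a tree state with at most $3n$ steps.*

**Theorem 5.2.** *$(2,3)$-QSAT is NP-complete. Membership in NP holds for all admissible instances and every promise gap $\gamma\ge2^{-\mathrm{poly}(n)}$.*

**Theorem 5.3.** *Every satisfiable instance of $(2,4)$-QSAT with at most one rank-one projector per pair has a solution that is a product of one-particle and eight-particle states. This restricted problem is NP-complete.*

We first finish the argument that no irreducible instance exists.

### 5.1 Eliminating Heavy Pairs

Choose a maximal family of heavy pairs, each with one anchor, such that
$$\psi'=\prod_T(y_T\zeta_T)\,\psi\ne0.$$
These rank-one operators act on distinct qutrits by Corollary 4.4. Call the chosen pairs, and their particles, *live*. Let $\Lambda_v$ be the support of $\psi'$ on $v$, and let $W=\{v:\dim\Lambda_v\ge2\}$. A live pair is in the state $y\otimes x$ in $\psi'$, so it lies outside $W$.

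Live pairs are disjoint. Indeed, suppose that heavy pairs $T,T'$ share $q$. By Lemma 4.2(a) for an active constraint of $T$, the space $A'$ contains $z\otimes H_q$ for some $z\ne0$. So $T'$ is singular, and by symmetry so is $T$. Then $\theta_T$ is free at $q$, so its support on $c'$ is $\mathbb Ce'$. Hence $\zeta'\theta_T=0$, and the two pairs are not both live.

For each live $T$, define the *derived constraints*
$$f(y,\cdot)\otimes f'(z,\cdot)-f(z,\cdot)\otimes f'(y,\cdot)\qquad(z\in H_c),\tag{2}$$
$$f(y,\cdot)\otimes g(z,\cdot)\qquad(z\in H_q).\tag{3}$$
Here $f\in F(c,r)$ and $f'\in F(c,r')$ are side constraints with $r\ne r'$, and $g\in F(q,w)$ with $w\notin\{c,r\}$. By Lemma 4.2(a,b), $\theta_T$ satisfies all of them.

Let $\mathcal G$ consist of the constraints of $F$ and the derived constraints, omitting all that involve a live qutrit. Then $\psi'$ satisfies $\mathcal G$. A derived constraint on $v,w\in W$ is *new* if it is not in $F$ and does not vanish on $\Lambda_v\otimes\Lambda_w$.

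**Lemma 5.4.** *If $T$ gives a new constraint, then $T$ has a strong side constraint at one of its ends. If an end $w$ is a qutrit, then $T$ is regular, and the new constraint has the form (3) with $g$ entangled and $\Lambda_w=\ker g(x,\cdot)$.*

*Proof.* If $f$ is inactive and $r\in W$, then $f(y,\cdot)$ annihilates $\psi'$ and so is zero. Thus (3) vanishes if $f$ is inactive, and (2) vanishes if both $f$ and $f'$ are.

If $f=m\otimes\ell$ is active, then (2) equals $\ell\otimes f'(m(y)z-m(z)y,\cdot)$, and the inserted vector lies in $\ker m$. By Lemma 4.2(c), both (2) and (3) are then in $F$. The same holds for (2) if $f'$ is an active product. This proves the first assertion.

For the second, $g(x,\cdot)$ always annihilates $\theta_T$. If $T$ is singular, or if $g=a\otimes\nu$ with $a(x)\ne0$, then every $g(z,\cdot)$ does. In these cases (3) vanishes on the supports. If $g=a\otimes\nu$ with $a(x)=0$, then (3) is in $F$ by Lemma 4.2(d). So $g$ is entangled, and the nonzero form $g(x,\cdot)$ vanishes on $\Lambda_w$. ∎

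**Lemma 5.5.** *Let $f\in F(c,r)$ be a strong side constraint of a live pair $T$, and let $\theta$ be a contraction of $\psi$ on $U\supseteq\{c,q,r\}$. Suppose $h(\alpha,\cdot)\theta=0$ for every $\alpha\in H_r$ and every derived constraint $h$ of $T$ that joins $r$ to a particle outside $U$. Then $\theta$ is free at $c$ and $q$.*

*Proof.* Freeness at $q$ follows from (3), as $f(y,\cdot)\ne0$. In (2), first take $\alpha\ne0$ with $f(y,\alpha)=0$. Since $f$ is entangled, $f(\cdot,\alpha)\ne0$, and so $f'(y,\cdot)\theta=0$. Then take $\alpha$ with $f(y,\alpha)\ne0$ to get $f'(z,\cdot)\theta=0$ for all $z$. ∎

**Lemma 5.6.** *For $v,w\in W$, the constraints of $\mathcal G$ span a space of dimension at most two on $\Lambda_v\otimes\Lambda_w$.*

*Proof.* Suppose that three of them are independent there.

*Two qubits $r,r'$.* The new ones among the three come from at most three live pairs. Apply only the operators $y\zeta$ of those pairs to $\psi$, and remove their factors $y\otimes x$. The result satisfies all three constraints, so it equals $\sigma\otimes\theta$ with $\sigma\in H_r\otimes H_{r'}$. The vector $\psi'$ has the same factor $\sigma$, which is entangled because $r\in W$.

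Thus $\theta$ is free at $r$ and $r'$. By Lemmas 5.4 and 5.5, it is also free at the particles of those pairs. There are at most eight particles in all, contradicting Lemma 4.1.

*A qubit $r$ and a qutrit $w$.* We first check that $F(r,w)$ alone spans at most two dimensions on $H_r\otimes\Lambda_w$. This is clear unless $(w,r)$ is heavy. In that case it is not live, so by maximality the form $\zeta$ of each of its anchors annihilates $\psi'$. If the pair were singular, this would force $\Lambda_w=\mathbb Ce$. So it is regular, and $\Lambda_w=\ker\zeta_\lambda$ is invariant under its operator. The solutions of $F(r,w)$ in $H_r\otimes\Lambda_w$ then form a plane, as required.

Hence some live $T$ gives a new constraint. Take $f,g$ as in Lemma 5.4, and put
$$\ell=f(y,\cdot),\qquad\nu_0=g(x,\cdot),\qquad\nu_1=g(|1\rangle,\cdot).$$
The support of $\theta_T$ on $w$ lies in $\Lambda_w=\ker\nu_0$. On $H_r\otimes\Lambda_w$, the new constraint is a nonzero multiple of $\ell\otimes\nu_1$.

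The vector $\theta_T$ satisfies every constraint of $\mathcal G$ on $(r,w)$. This needs proof only for a new constraint from another pair $T'$, built from $f'$ and $g'$. Since $g'(x',\cdot)$ vanishes on $\Lambda_w$, the restriction of $g'$ to $\Lambda_w$ is $a\otimes\nu$ with $a(x')=0$. Lemma 4.2(d) for $T'$ now applies to $\theta_T$.

As before, it follows that $\theta_T=\sigma\otimes\theta$ with $\sigma\in H_r\otimes\Lambda_w$ entangled, and so $\theta$ is free at $r$. By Lemma 4.5(a), no other live pair has a strong constraint at $r$. By Lemma 4.3, all new constraints on $(r,w)$ therefore have the factor $\ell$. They vanish on $\sigma$, so their restrictions are multiples of $\ell\otimes\nu_1$.

Consequently the restriction of $F(r,w)$ has dimension two and does not contain $\ell\otimes\nu_1$. The pair $(w,r)$ is not heavy, by Lemma 4.5(b), so restriction is injective on $F(r,w)$. We reach a contradiction by finding a nonzero $h\in F(r,w)$ that restricts to a multiple of $\ell\otimes\nu_1$.

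Let $\lambda$ be the eigenvalue of the anchor of $T$. In the six-dimensional space $R\otimes H_r^*$, the subspace $Rf$ has dimension three, by the proof of Lemma 4.3. It therefore meets $\mathrm{span}(1,t)\otimes H_r^*$ nontrivially, say in
$$af=b_1-(t-\lambda)b_0\ne0,\qquad a\in R,\quad b_0,b_1\in H_r^*.$$
Inserting $y$ shows that $b_1\in\mathbb C\ell$. Put $h=b_0\otimes\nu_0+b_1\otimes\nu_1$. It is nonzero because $\nu_0,\nu_1$ are independent, and it restricts to $b_1\otimes\nu_1$.

The equation $g\psi=0$ reads $\nu_0\psi_0=-(N-\lambda)\nu_1\psi_0$. So for every $m\in R$, equation (1) and Lemma 4.2(a) give
$$(m\otimes h)\psi_0=\nu_1(maf)\psi_0=\tau(ma)\,\nu_1\varphi_f=0.$$
Thus $h\psi_0=0$, and hence $h\psi=0$. ∎

**Lemma 5.7.** *There are nonzero vectors $\xi_v\in\Lambda_v$ such that $\xi=\bigotimes_v\xi_v$ satisfies $\mathcal G$.*

*Proof.* A constraint of $\mathcal G$ with an end outside $W$ vanishes on the supports, because $\psi'$ satisfies it. For each pair in $W$, choose constraints of $\mathcal G$ whose restrictions form a basis of the restricted span. By Lemma 5.6 we are in setting (A), with spaces $\Lambda_v$.

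If there is no product solution, Proposition 3.2 gives a triangle and a form $\omega$ with $\omega\psi'\ne0$. The triangle contains a qutrit with full support, so its other two particles are qubits of the original instance. By Lemma 5.4, the four edges at the qutrit are in $F$. Put $\theta=\psi$ if the fifth edge is in $F$, and $\theta=\theta_T$ if it is a new constraint of $T$.

Then $\theta$ satisfies the triangle, and $\omega\theta\ne0$ because $\omega\psi'\ne0$. By Proposition 3.2(2), $\omega\theta$ is free at the three particles of the triangle. In the second case, we also apply Proposition 3.2(2) to the derived constraints of $T$. Lemmas 5.4 and 5.5 then show that $\omega\theta$ is free at both particles of $T$. Either case contradicts Lemma 4.1. ∎

### 5.2 Repairing the Product State

Scale $\xi$ so that $\xi_c=y$ and $\xi_q=x$ on each live pair. The only constraints of $F$ that $\xi$ can violate are side constraints of live pairs.

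Call a live pair $T$ *triggered* if some side constraint $f\in F(c,r)$ has $f(y,\xi_r)\ne0$. Such an $f$ is active, since otherwise $f(y,\cdot)$ vanishes on $\Lambda_r$. Fix one such $f$ for each triggered pair, and put $\ell=f(y,\cdot)$ and $m=f(\cdot,\xi_r)$. Replace the factor $y\otimes x$ of $\xi$ by a nonzero vector of $A\cap(\ker m\otimes H_q)$. Do this for all triggered pairs at once. Call the result $\Xi$, and let $\Sigma_v$ be its support on $v$.

**Lemma 5.8.** *$\Xi$ satisfies $F$.*

*Proof.* We prove two claims.

*(i) If $T$ is live and $f'\in F(c,r')$ is a side constraint, then $f'(\cdot,\xi_{r'})$ vanishes on $\Sigma_c$.*

If $T$ is not triggered, this holds by definition. If it is triggered, then $f'(\cdot,\xi_{r'})$ is a multiple of $m$. This follows from Lemma 4.3 when $r'=r$, and from (2) otherwise.

*(ii) If $T$ is triggered and $g\in F(q,w)$ with $w\ne c$, then $g$ vanishes on $H_q\otimes\Sigma_w$.*

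Assume $g\ne0$. Then $w\ne r$ by Lemma 4.3. There are three cases.

- *$w$ is neither a live qutrit nor the qubit of a triggered pair.* Then $\Sigma_w=\mathbb C\xi_w$, and the claim follows from (3), since $\ell(\xi_r)\ne0$.

- *$w$ is the qutrit of a live pair $T'=(c',q')$.* By Lemma 4.6, $g=a\otimes\nu$ and $r\ne q'$. If $a(x)\ne0$, apply (i) to the side constraint $g$ of $T'$. If $a(x)=0$, then $\ell\otimes\nu$ is a side constraint of $T'$ by Lemma 4.2(d), and we apply (i) to it. Either way, $\nu$ vanishes on $\Sigma_w$.

- *$w$ is the qubit $q'$ of a pair $T'$ triggered at a qubit $r'$.* We show that this cannot occur. By Corollary 4.4, $g=a\otimes\nu$. Lemma 4.3 for $T'$ gives $q\ne r'$, so (3) for $T'$ gives $a(x)=0$. By Lemma 4.2(d), $\ell\otimes\nu$ is then a nonzero element of $F(r,q')$. Lemma 4.3 for $T'$ gives $r\ne r'$, so (3) for $T'$ gives $\ell(\xi_r)=0$, a contradiction.

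Constraints inside a live pair hold because its state lies in $A$. Any other constraint at the qubit of a triggered pair holds by (ii). Any remaining constraint at a live qutrit holds by (i). All others belong to $\mathcal G$ and involve only unchanged particles. ∎

*Proof of Theorem 5.1.* The solution $\Xi$ is a product of states on one or two particles, contradicting (I1) or (I2). So no irreducible instance exists. The reductions of Section 2.2 therefore end at the empty instance after at most $3n$ steps. Reversing them builds the required tree state. ∎

### 5.3 NP-Completeness Results

*Proof of Theorem 5.2.* The certificate is a tree with at most $3n$ steps. Its maps are arbitrary matrices with Gaussian rational entries of polynomial length. Let $\Psi$ be the vector it describes.

For a product $O$ of single-particle operators, $\langle\Psi|O|\Psi\rangle$ is computed by passing matrices of constant size from the leaves to the roots. Each projector is a sum of constantly many such products. In polynomial time, the verifier computes $\langle\Psi|\Psi\rangle$ exactly and checks that it is nonzero. It then computes $\langle\Psi|\hat H|\Psi\rangle/\langle\Psi|\Psi\rangle$ to within $\gamma/4$, and accepts if the result is at most $\gamma/2$.

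If the least eigenvalue is at least $\gamma$, every certificate is rejected. If it is zero, take the unit tree state of Theorem 5.1 and round each isometry to within $\delta$ in operator norm. This moves the state by at most $(1+\delta)^{3n}-1$. A value of $\delta$ of polynomial bit length makes the normalized energy at most $\gamma/4$.

Hardness is known [16], and we recall a reduction from 3-SAT. Use a qubit for each variable and a qutrit for each clause. Forbid the clause from being in state $i$ while its $i$th literal is false. The resulting Hamiltonian is diagonal with integer eigenvalues, and it has a zero eigenvalue exactly when the formula is satisfiable. ∎

*Proof of Theorem 5.3.* We use induction on the number of particles, allowing smaller dimensions. Restrict each particle to the support of a solution $\psi$. Set aside the particles of dimension one, whose constraints are now zero. We are in setting (B).

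If there is no product solution, Proposition 3.2 gives a set $U$ of eight particles and a nonzero vector $\omega\psi$. Restrict the other particles to their supports in $\omega\psi$. Every constraint leaving $U$ then vanishes identically, and the instance outside $U$ has the solution $\omega\psi$. Solve that instance by induction, and tensor with any nonzero vector in the support of $\psi$ on $U$.

Such a state is verified as above. Hardness follows by the same reduction, starting from 4-SAT with four distinct variables per clause. ∎

## 6 Related Work

The closest results concern qubits. Bravyi's algorithm merges two qubits when their allowed space has dimension at most two [5]. Chen et al. showed that a satisfiable qubit instance has a solution that is a product of one- and two-qubit states [7]. Tree tensor network descriptions of the whole ground space appear in [3, 14]. The reductions of Section 2.2, and the use of all two-body constraints satisfied by a fixed state, follow this line of work. With qutrits, a qubit can induce a constraint between two of its qutrit neighbors, so the admissible class is not closed under the inference that these arguments use.

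Our use of a twisted Koszul complex comes from the theory of multigraded resultants [18, 8], which has been developed for structured multilinear systems in [4]. There the twist is chosen to produce a determinantal formula. Here it is fixed by the Hilbert space, and we classify the sets of equations that contribute. Product solutions of QSAT have also been studied through matchings and polynomial systems [15, 1]. A different cohomology theory is used in [2] to describe the space of all solutions.

## 7 Discussion

The count in Section 3 suggests why the dimensions matter. A particle of dimension $d$ needs $d+1$ constraints to contribute $d-1$ to $\kappa(S)$. So critical sets in $(k,l)$-QSAT have bounded size whenever
$$\frac{k-1}{k+1}+\frac{l-1}{l+1}<1.$$
For $2\le k\le l$, this holds exactly for $(2,2)$, $(2,3)$ and $(2,4)$. Equality holds for $(2,5)$, which is QMA₁-complete [17], and for $(3,3)$, which admits unique ground states with unbounded entanglement [6].

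We have not determined the complexity of $(3,3)$-QSAT, or of $(2,4)$-QSAT with projectors of arbitrary rank. In the latter case a chain can have a unique solution that is entangled across every cut [17], so the bounded blocks of Theorem 5.3 do not suffice. That example has bounded Schmidt rank, and leaves room for a tree tensor network certificate.

# References

[1] M. Aldi, S. Gharibian, and D. Rudolph. An unholy trinity: TFNP, polynomial systems, and the quantum satisfiability problem. arXiv:2412.19623.

[2] M. Aldi, S. Gharibian, and D. Rudolph. Lie algebra cohomology and the quantum satisfiability problem. arXiv:2612.20269.

[3] N. de Beaudrap, T. J. Osborne, and J. Eisert. Ground states of unfrustrated spin Hamiltonians satisfy an area law. arXiv:1009.3051.

[4] M. R. Bender, J.-C. Faugère, A. Mantzaflaris, and E. Tsigaridas. Koszul-type determinantal formulas for families of mixed multilinear systems. arXiv:2105.13188.

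[5] S. Bravyi. Efficient algorithm for a quantum analogue of 2-SAT. arXiv:quant-ph/0602108.

[6] S. Bravyi, L. Caha, R. Movassagh, D. Nagaj, and P. Shor. Criticality without frustration for quantum spin-1 chains. arXiv:1203.5801.

[7] J. Chen, X. Chen, R. Duan, Z. Ji, and B. Zeng. No-go theorem for one-way quantum computing on naturally occurring two-level systems. arXiv:1004.3787.

[8] A. Dickenstein and I. Emiris. Multihomogeneous resultant formulae by means of complexes. arXiv:math/0304162.

[9] L. Eldar and O. Regev. Quantum SAT for a qutrit-cinquit pair is QMA₁-complete. In *ICALP*, 2008.

[10] F. R. Gantmacher. *The Theory of Matrices*, volume 2. Chelsea, 1959.

[11] D. Gosset and D. Nagaj. Quantum 3-SAT is QMA₁-complete. In *FOCS*, 2013.

[12] S. Grewal and D. Rudolph. QMA has perfect completeness. arXiv:2609.13032.

[13] R. Hartshorne. *Algebraic Geometry*. Springer, 1977.

[14] Z. Ji, Z. Wei, and B. Zeng. Complete characterization of the ground space structure of two-body frustration-free Hamiltonians for qubits. arXiv:1010.2480.

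[15] C. R. Laumann, A. M. Läuchli, R. Moessner, A. Scardicchio, and S. L. Sondhi. On product, generic and random generic quantum satisfiability. arXiv:0910.2058.

[16] D. Nagaj. *Local Hamiltonians in Quantum Computation*. PhD thesis, MIT, 2008.

[17] D. Rudolph, S. Gharibian, and D. Nagaj. Quantum 2-SAT on low dimensional systems is QMA₁-complete: Direct embeddings and black-box simulation. In *ITCS*, 2025. arXiv:2401.02368.

[18] J. Weyman and A. Zelevinsky. Determinantal formulas for multigraded resultants. *Journal of Algebraic Geometry*, 3, 1994.
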